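\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\vt}{\vartheta}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Infinite-time Blow-up of the Boltzmann Equation]{Infinite-time Blow-up of the Boltzmann Equation with Soft and Hard Potentials}
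\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the 3D Boltzmann equation with angular cutoff and any potential $-2<\ga<1$, we construct global solutions whose $L^\infty$ norm grows faster than a prescribed power of $t$. For hard potentials the mass density does so too. The data are smooth, bounded, of finite mass and compactly supported in velocity. For $-1<\ga\le0$ and every $s>1$, we obtain polynomial growth of the norm in the sharp well-posedness space $L_v^{2,s+\ga}H_x^s$ of Chen, Shen and Zhang. In particular, their small data scattering theorem does not extend to large data.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns large nonnegative solutions of the Boltzmann equation
\begin{equation}\label{equ:B}
(\partial_t+v\cdot\nabla_x)f=Q(f,f)=Q^+(f,f)-f\,\nu(f),\qquad f(0)=f_0,
\end{equation}
with $x,v\in\R^3$. The gain term and the collision frequency are
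\[
Q^+(f,f)=\iint_{\R^3\times\mathbb S^2}f(v^*)f(u^*)B\,du\,d\omega,\qquad
\nu(f)=\iint_{\R^3\times\mathbb S^2}f(u)B\,du\,d\omega,
\]
where $v^*=v+(\omega\cdot(u-v))\omega$ and $u^*=u+v-v^*$. We fix a power law kernel with Grad's cutoff,
\begin{equation}\label{equ:kernel}
B=|u-v|^\ga\,\mathbf b(\cos\theta),\qquad 0\le\mathbf b(\cos\theta)\le C|\cos\theta|,\qquad -2<\ga<1.
\end{equation}
Here $\theta$ is the angle between $u-v$ and $\omega$, and $\mathbf b$ is not almost everywhere zero. This covers moderately soft potentials, Maxwellian molecules, and all hard potentials short of hard spheres.

Global renormalized solutions were constructed by DiPerna and Lions \cite{DL}. For strong solutions, the dispersive approach of T.~Chen, Denlinger and Pavlovi\'c \cite{CDP} has led to a sharp local theory in the norms
\[
\n{f}_{L_v^{2,r}H_x^s}=\n{\lra{\nabla_x}^s\lra v^rf}_{L^2_{x,v}}.
\]
In three dimensions the threshold between well-posedness and ill-posedness is $s=1$. This was found by X.~Chen and Holmer \cite{CH} for the constant kernel and by X.~Chen, Shen and Zhang \cite{CSZ} for $-1\le\ga\le0$. See \cite{CGSZ} for hard spheres. In \cite{CSZ} the threshold is presented as the first step of a program that includes blow-up analysis. The sequel \cite{CSZ2} proves, for $-\frac12\le\ga\le0$, that solutions in $L_v^{2,s+\ga}H_x^s$ are global and scatter if a critical norm of the datum is small.

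Small solutions disperse throughout the range \eqref{equ:kernel}; see \cite{IS,BT,BGGL} for pointwise bounds and \cite{HJ,HJKL,CHJS} for Strichartz spaces. It is natural to expect the same of every global solution of finite mass. The gas expands into vacuum, no force holds it together, and collisions decrease $\int f\log f$. Criteria for large data scattering in two dimensions are given in \cite{CDP2}.

The examples of bad behavior known to us are of two kinds. Finite-time implosion was proved for very hard potentials $\sqrt3<\ga\le2$, in \cite{BCGJVY} for the Landau equation and in \cite{JSWZZ} for the cutoff Boltzmann equation. These exponents do not come from inverse power laws, and $f$ itself stays bounded. Non-uniqueness of renormalized solutions has been announced for hard spheres on the torus, with data of finite mass, energy and entropy \cite{OAI}. We know of no earlier solution with a kernel \eqref{equ:kernel} that starts below a Maxwellian, with finite mass, and fails to remain bounded.

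We construct such solutions. They concentrate along a scaling symmetry. For $\delta>0$ put
\begin{equation}\label{equ:scaling}
\mu=(1+\delta)(3+\ga)-1,\qquad S_\lambda F(x,v)=\lambda^\mu F(\lambda^\delta x,\lambda^{1+\delta}v).
\end{equation}
If $f(t)$ solves the equation, so does $S_\lambda f(t/\lambda)$.

\begin{definition}
A \emph{global solution} is a nonnegative solution of the integral form of \eqref{equ:B} such that, for some $\sigma>\max\{\ga,0\}$, the function $\lra v^4\lra{x-tv}^\sigma f$ is bounded on $[0,T]\times\R^6$ for every $T<\infty$.
\end{definition}

Global solutions are unique, by Lemma \ref{lem:local}.

\begin{theorem}[Main Theorem]\label{thm:main}
Assume \eqref{equ:kernel} and let $\delta>0$. There is $f_0\in C^\infty(\R^6)$ with finite mass, energy and entropy, satisfying
\begin{equation}\label{equ:data}
0\le f_0\le C\lra x^{-1}1_{\{|v|\le2\}},\qquad f_0\in L_v^{2,r}H_x^s\quad\text{for all }r\ge0,\ 0\le s<1+\tfrac1{2\delta},
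\end{equation}
such that \eqref{equ:B} has a global solution $f$ with the following properties.
\begin{enumerate}
\item For $1\le p,q\le\infty$ and all large $t$,
\[
\n{f(t)}_{L_v^qL_x^p}\gtrsim t^{\,\mu-\frac{3(1+\delta)}q-\frac{3\delta}p},\qquad
\Big\Vert\int f(t)\,dv\Big\Vert_{L^\infty_x}\gtrsim t^{\ga(1+\delta)-1}.
\]
\item If $\ga\le0$ and $r,s$ are as in \eqref{equ:data}, then $f\in C([0,\infty);L_v^{2,r}H_x^s)$, and for all large $t$,
\[
\n{f(t)}_{L_v^{2,r}H_x^s}\gtrsim t^{\frac12+\ga+\delta(s+\ga)}.
\]
\end{enumerate}
\end{theorem}

The growth is caused by collisions. Free transport conserves $L_v^qL_x^p$ and $L_v^{2,r}H_x^s$, and under \eqref{equ:data} its mass density is $O(1/t)$. Taking $\delta$ large, or just below $\frac1{2s-2}$, gives the following.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item For $-2<\ga<1$ and any $A>0$, some smooth bounded datum of finite mass, supported in $|v|\le2$, has a global solution with $\n{f(t)}_{L^\infty}\ge t^A$ for large $t$. If $\ga>0$, the maximum of the mass density can also be made to exceed $t^A$.
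\item For $-1<\ga\le0$, $s>1$ and $A<(1+\ga)\frac{2s-1}{2s-2}$, there is a global solution in $C([0,\infty);L_v^{2,s+\ga}H_x^s)$ whose norm in this space exceeds $t^A$ for large $t$.
\end{enumerate}
\end{corollary}

For $-\frac12\le\ga\le0$ these solutions are also unbounded in $L_v^2L_x^6$, where the solutions of \cite{CSZ2} scatter. So the smallness assumption there cannot be dropped, however large $s$ is.

We do not obtain blow-up in finite time for such data, and the proof does not reach hard spheres. The data are integrable, but their pointwise decay in $x$ is slow and their $v$-derivatives are unbounded. The theorem says nothing about Schwartz data.

\subsection{Outline of the Paper}
The mechanism is evaporative cooling \cite{Hess}: if the fastest particles of a gas are removed, collisions raise the phase space density of the rest. Our solution has a small, slow \emph{core}, which is cooled in this way forever. The removal is done by \emph{needles}, thin beams of speed about one that arrive from infinity. Beams that damp a slow target through the loss term are the source of ill-posedness in \cite{CH,CSZ}, and we take this idea from there. The new point is that needles can select their targets by velocity as well as by position.

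In Section \ref{sec:cool} we suppose that particles can be removed at will. We construct a self-similar subsolution, and show that the associated cooling cycle is stable under perturbations that are only weakly small.

In Section \ref{sec:shadow} we show that needles can remove any compact subset of phase space and almost nothing else. This rests on Davies' covering theorem \cite{Davies} and is a relative of Falconer's digital sundial \cite{Falconer}. In Sections \ref{sec:data}--\ref{sec:tuned} we define the data and prove that the scattered particles do not disturb the process. The condition $\ga<1$ makes the core transparent to fast particles, and $\ga>-2$ makes the scattered particles disperse. In Section \ref{sec:proof} we tune the needles by Brouwer's theorem and conclude. The appendices contain the collision estimates and the local theory.

We write $z=(x,v)$, $\Tr=\partial_t+v\cdot\nabla_x$ and $U(t)F=F(x-tv,v)$. A \emph{trajectory} is a characteristic of $\Tr$. From now on $Q^+(f,g)$ is the symmetric bilinear form of the gain term. We fix
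\begin{equation}\label{equ:beta}
\kappa=\min\{1,1-\ga\},\qquad \max\{0,1+\ga\}<\beta'<\beta<\min\{2+\ga,\tfrac{3+\ga}2\},\qquad\beta-\beta'\le\kappa,
\end{equation}
and $k\ge8$ with $\delta(k-7)\ge2(\mu+\delta)$. Finally,
\[
\Psi=\lra z^{-k},\qquad\n\vp=\n{\vp/\Psi}_{L^\infty},\qquad
\n\vp_*=\sup\Big\{\int\vp\,\xi\,dz:\ |\xi|\le1,\ |\nabla\xi|\le1\Big\}.
\]
On sets bounded in $\n\cdot$, the norm $\n\cdot_*$ metrizes weak-$*$ convergence, which we denote by $\rightharpoonup$.

\section{Evaporative Cooling}\label{sec:cool}

\subsection{Construction of the Subsolution}
Let $\cA=(\delta x+v)\cdot\nabla_x+(1+\delta)v\cdot\nabla_v$, so that
\begin{equation}\label{equ:gen}
\Tr(S_tF)=t^{-1}S_t(\mu+\cA)F.
\end{equation}
Put $w=v+\frac\delta2x$, $V=\frac{\delta(2+\delta)}8|x|^2$ and $q=\frac12|w|^2+V$. A direct computation gives
\begin{equation}\label{equ:Aq}
\cA q=(1+\tfrac32\delta)|w|^2+\delta V\ge0.
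\end{equation}

\begin{proposition}\label{prop:sub}
There are $\lambda>1$, $c>0$, a set $E_0=\{q\le R,\ |v|\ge\varrho\}$ with $R,\varrho>0$, and a bounded function $F\ge0$, $F\ne0$, supported in $E_0$, with the following property. The solution $\vp$ of the Boltzmann equation with $\vp(1)=F$ exists on $[1,\lambda]$, and
\[
\vp(\lambda,x,v)\ge S_\lambda F(x,v)+c\qquad\text{whenever }(\lambda^\delta x,\lambda^{1+\delta}v)\in E_0.
\]
\end{proposition}

We first invert the linearized operator approximately. Let $\fm(w)=e^{-|w|^2/2}$ and
\[
[h]=h(w^*)+h(u^*)-h(w)-h(u),\qquad Lh(w)=\iint B\,\fm(u)\,[h]\,du\,d\omega.
\]
By homogeneity and compactness, $\int\mathbf b\,|w^*|^2|u^*|^2d\omega\gtrsim(|w|^2+|u|^2)^2$. Conservation of energy then gives the Povzner inequality
\begin{equation}\label{equ:povzner}
-\int\mathbf b\,\big[|\cdot|^4\big]\,d\omega=2\int\mathbf b\,\big(|w^*|^2|u^*|^2-|w|^2|u|^2\big)d\omega\ge c|w|^4-C|u|^4.
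\end{equation}

\begin{lemma}\label{lem:inverse}
Let $r$ be bounded and continuous, with $\int r\,\fm\,(1,w,|w|^2)\,dw=0$. For each $\eta>0$ there is $h\in C_c^\infty(\R^3)$ with $|Lh-r|\le\eta\lra w^{4+\ga}$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of continuous $h=o(\lra w^4)$, with norm $\sup|h|\lra w^{-4}$. We have $\nu(\fm)\sim\lra w^\ga$ and $L=\nu(\fm)(\mathcal K-I)$, where
\[
\nu(\fm)\,\mathcal Kh=2\fm^{-1}Q^+(\fm h,\fm)-\nu(\fm h).
\]
By Lemma \ref{lem:weak}, $\mathcal K$ is compact from $Y$ into the continuous functions on any ball. By \eqref{equ:povzner}, $|\mathcal Kh|\le(1-c)\n h_Y\lra w^4$ for large $|w|$. Also $\mathcal K$ maps $C_c$ to bounded functions, hence $Y$ to $Y$. So $\mathcal K$ is the sum of a compact operator and a strict contraction, and $\mathcal K-I$ is Fredholm of index zero.

If $Lh=0$, then $\iiint B\fm(w)\fm(u)[h]^2=0$. Hence $h(w+y)+h(w+y')=h(w)+h(w+y+y')$ for all $w$ and all $y\perp y'$ with some fixed ratio $|y|/|y'|\in(0,\infty)$. Mollifying $h$ and letting $y,y'\to0$, we see that its Hessian is a multiple of the identity. So the kernel is spanned by $1,w,|w|^2$, and the range has codimension five. The range is therefore the set of $r/\nu(\fm)\in Y$ satisfying the five stated conditions. It remains to use that $C_c^\infty$ is dense in $Y$.
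\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
\textbf{Step 1. A positive subsolution.}
Let $b_1=1+\frac75\delta$ and $b_2=\frac15\delta$. Then $\mu\le3b_1-b_2$ and $\cA q\ge b_1|w|^2+b_2q$. The function $r_0=3b_1-\frac12b_2-b_1|w|^2$ has negative integral against both $\fm$ and $|w|^2\fm$. So does $\max\{r_0,-C\}$ for large $C$. Adding a suitable nonnegative radial bump, we obtain $r\ge r_0$ as in Lemma \ref{lem:inverse}. Take $\psi\in C_c^\infty(\R^3_x)$ with $0\le\psi\le1$ and $\psi=1$ where $b_2V\le6b_1$. Considering separately $\psi=1$ and $\psi<1$, we get
\begin{equation}\label{equ:margin}
\mu-\cA q\le\psi r-\tfrac12b_2(1+q).
\end{equation}

For $h\in C_c^\infty$, small $\eta>0$ and large $K$, set
\[
\Phi=K\exp(-q+H/K),\qquad H=\psi(x)e^{V(x)}h(w)-\eta q^2.
\]
Note that $H$ is bounded above. At fixed $x$ we use $w$ as the velocity variable. Then $[q]=0$ and $[q^2]=\frac14[|\cdot|^4]$. By $e^s-1\ge s$ and \eqref{equ:povzner},
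\[
\frac{Q(\Phi,\Phi)}\Phi\ge\iint B\,\frac{\Phi(u)}K\,[H]\,du\,d\omega
\ge\psi\big(Lh+c_1\eta\lra w^{4+\ga}\big)-\big(C_1\eta+O(K^{-1})\big)\lra w^\ga.
\]
Here $c_1,C_1$ do not depend on $\eta$ and $h$ once $K$ is large. By \eqref{equ:Aq}, also $\cA\log\Phi\le-\cA q+O(K^{-1})$. We choose $\eta$ small, then $h$ with $|Lh-r|\le c_1\eta\lra w^{4+\ga}$, and then $K$ large. By \eqref{equ:margin},
\begin{equation}\label{equ:strict}
(\mu+\cA)\Phi<Q(\Phi,\Phi)\quad\text{on }\R^6.
\end{equation}

\textbf{Step 2. Truncation at large $q$.}
Let $\Phi_R=\Phi1_{\{q\le R\}}$ and
\[
P=Q^+(\Phi_R,\Phi_R)-\big(\nu(\Phi_R)+\mu+\cA\big)\Phi.
\]
This function is continuous by Lemma \ref{lem:weak}. Since $\nu(\Phi)\lesssim\lra w$ and $-\cA\log\Phi\ge b_2q-C$, we have $P>0$ for $q\ge R_1$, with $R_1$ independent of $R$. On $\{q\le R_1\}$ we have $P>0$ for large $R$, by \eqref{equ:strict}. Fix such an $R$.

\textbf{Step 3. Truncation at small $v$.}
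If $q(x,0)\le R$, then $\Phi_R(x,\cdot)$ is positive on a ball whose closure contains $0$. This ball contains pairs of short orthogonal vectors with any ratio of lengths. So $Q^+(\Phi_R,\Phi_R)(x,0)>0$ by \eqref{equ:carleman}.

Take a smooth $0\le\zeta(v)\le1$ which vanishes for $|v|\le\varrho$, equals $1$ for $|v|\ge\sqrt\varrho$, and satisfies $|v\cdot\nabla\zeta|\lesssim1/|\log\varrho|$. Let $F=\zeta\Phi_R$. As $\varrho\to0$, uniformly on $\{q\le R\}$,
\[
Q^+(F,F)-\big(\nu(F)+\mu+\cA\big)(\zeta\Phi)=\zeta P+(1-\zeta)Q^+(\Phi_R,\Phi_R)+o(1).
\]
For small $\varrho$, the left side is thus at least some $c_2>0$ on $\{q\le R\}$.

\textbf{Step 4. A short time step.}
Along a trajectory, $q(t^\delta x(t),t^{1+\delta}v)$ is nondecreasing by \eqref{equ:Aq}. So the trajectories in the statement start in $\{q\le R\}$, where $F=\zeta\Phi$. As $t\to1$, $\vp(t,x(t),\cdot)\to F(x(1),\cdot)$ in $L^1_v$, uniformly over these trajectories. By \eqref{equ:gen} and Lemma \ref{lem:weak}, the derivative of $\vp-S_t(\zeta\Phi)$ along them is at least $c_2/2$ on $[1,\lambda]$, if $\lambda$ is close to $1$.
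\end{proof}

\subsection{Stability of the Cooling Cycle}
Set
\[
t_j=\lambda^j,\qquad F_j=S_{t_j}F,\qquad E_j=\{z:(t_j^\delta x,t_j^{1+\delta}v)\in E_0\}.
\]
Let $E$ be a compact neighborhood of $E_0$ disjoint from $\{v=0\}$. Fix an even $N$ so large that the velocity projections of $E$, $E_{N/2}$ and $E_N$ are pairwise disjoint. Put $t_*=t_{N/2}$ and $\Lambda=t_N$.

By Proposition \ref{prop:sub} and scaling, the solution equal to $F_{j-1}$ at time $t_{j-1}$ exceeds $F_j$ at time $t_j$, by a positive constant on $E_j$. Multiplying it by a suitable function $0\le\chi_j\le1_{E_j}$ gives exactly $F_j$. We fix these $\chi_j$. The constant $M$ below will be chosen shortly.

\begin{definition}
Let $\eta\ge0$ and $1\le S\le\Lambda$. An \emph{$\eta$-cycle} on $[1,S]$ is a function $\vp\ge0$ with $\sup_t\n{\vp(t)}<\infty$ that solves
\[
\Tr\vp=Q(\vp,\vp)-a\vp,\qquad a=a(t,z)\ge0,
\]
apart from possible downward jumps at $t_1,\dots,t_{N-1}$. We require, for some $\tau\in[0,\eta]$ and with $\vp_j^-=U(\tau)\vp((t_j-\tau)-)$, that:
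\begin{enumerate}
\item[(a)] $\vp(1)\le M1_E+\eta\Psi$;
\item[(b)] $a\le\eta$ if $|z|\le1/\eta$ and $t$ is outside the \emph{windows} $I_j=[t_j-\tau,t_j]$, $1\le j\le N$;
\item[(c)] if $1\le j<N$ and $t_j\le S$, then $\n{\vp(t_j)-\chi_j\vp_j^-}_*\le\eta$, and $\vp(t_j)\le\eta$ outside $E_j$.
\end{enumerate}
\end{definition}

A $0$-cycle solves the Boltzmann equation and is multiplied by $\chi_j$ at time $t_j$ for $j<N$. It is determined by $\vp(1)$. For a cycle $\vp$ let
\[
W_\vp(t)=\int_1^tU(t-s)Q^+(\vp,\vp)(s)\,ds,\qquad\cM(\vp)=\Lambda\n{Q^+(W_\vp,W_\vp)}_{L^\infty_{t,z}}.
\]
Let $\bar\vp$ be the $0$-cycle on $[1,\Lambda]$ starting from $F$. It does not depend on $M$, and we fix $M=\sup F+\cM(\bar\vp)+3$.

Our choice of $N$ ensures that the population of a cycle is replaced twice by newly collided particles. This turns weak convergence into uniform convergence, in the spirit of the double Duhamel iteration of \cite{Vidav,Guo}.

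\begin{lemma}\label{lem:stab}
Let $\vp$ be a $0$-cycle on $[1,\Lambda]$. Let $\vp^i$ be $\eta_i$-cycles on $[1,S_i]$, with $\eta_i\to0$ and $\vp^i(1)\rightharpoonup\vp(1)$.
\begin{enumerate}
\item We have $\limsup_i\sup_t\n{\vp^i(t)}<\infty$.
\item If all $S_i=\Lambda$, then $(\vp^i)_N^-\rightharpoonup\vp(\Lambda)$, $\cM(\vp^i)\to\cM(\vp)$, and $\vp^i(\Lambda)\le\cM(\vp)+o(1)$ on $E_N$.
\item If moreover all $\eta_i=0$, then $\vp^i(\Lambda)\to\vp(\Lambda)$ uniformly on $E_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may pass to subsequences. Let $C_2$ be a large constant depending on $M$ and $\vp$. Let $[1,S_i')$ be the maximal interval on which $\n{\vp^i}\le2C_2$, and assume $S_i'\to S'$.

Away from the windows, $\Tr\vp^i$ is locally bounded. By velocity averaging \cite{GLPS}, $\vp^i(t,x,\cdot)$ converges weakly-$*$ for almost every $(t,x)$ with $t<S'$. By Lemma \ref{lem:weak}, the limit solves the Boltzmann equation between the $t_j$. Between the windows the $\vp^i$ are equicontinuous in time with values in distributions, so the initial condition and (c) pass to the limit. By uniqueness the limit is $\vp$. Hence
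\[
e_i(t,x)=1_{\{t<S_i'\}}\sup_v\Big(|Q^+(\vp^i,\vp^i)-Q^+(\vp,\vp)|+\lra v^{-1}|\nu(\vp^i-\vp)|\Big)
\]
tends to zero almost everywhere. Since $e_i\lesssim\lra x^{-4}$, it tends to zero in $L^1_{t,x}$. Put $\mathcal E_i=\int_1^te_i(s,x-(t-s)v)\,ds$. For any $\ve'>0$, a change of variables gives
\begin{equation}\label{equ:Ei}
\sup_{t,x}\int_{|v|\le R}\mathcal E_i\,dv\le C_R\,\ve'+(\ve')^{-3}\n{e_i}_{L^1}.
\end{equation}
For $t<S_i'$ we have $|W_{\vp^i}-W_\vp|\le\min\{\mathcal E_i,C\Psi\}$. So this difference tends to zero in $L^\infty_{t,x}L^1_v$.

Now $\vp^i\le U(t-1)\vp^i(1)+W_{\vp^i}$. By Lemma \ref{lem:weak},
\[
Q^+(\vp^i,\vp^i)\le C_3Q^+(\Psi,\Psi)+o(1)
\]
uniformly, with $C_3$ independent of $C_2$. We use this for $|z|\le R$. For $|z|\ge R$, Lemma \ref{lem:Psi} gives $W_{\vp^i}\lesssim C_2^2R^{-\kappa}\Psi$. Choosing $C_2$, then $R$, and then $i$ large, we obtain $\n{\vp^i}\le C_2$ on $[1,S_i')$. By Lemma \ref{lem:Psi} the norm cannot jump upward. So $S_i'=S_i$, which proves (1) and the first two claims in (2).

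The velocities of $E$ do not occur in $E_{N/2}$. Thus (a) and (c) give $\vp^i\le W_{\vp^i}+C\eta_i$ at time $t_*$, and hence at all later times. So $Q^+(\vp^i,\vp^i)\le\cM(\vp)/\Lambda+o(1)$ for $t\ge t_*$. A trajectory ending in $E_N$ is outside $E_{N/2}$ at time $t_*$. Integrating along it from $t_*$ completes (2).

For (3), write $\vp^i$ and $\vp$ by Duhamel's formula, with the damping $\exp(-\int\nu)$ and the factors $\chi_j$ included in the propagator. For $t>t_*$ the terms containing the data vanish. Hence $|\vp^i-\vp|\lesssim\min\{\mathcal E_i,\Psi\}$ for such $t$. By \eqref{equ:Ei} and Lemma \ref{lem:weak}, $e_i\to0$ uniformly for $t>t_*$. Now use the same formula starting from $t_*$. On $E_N$ the data terms vanish again, and (3) follows.
\end{proof}

\begin{proposition}\label{prop:cycle}
There is $0<\rho<\frac12\int F$ with the following property. Given $\ve_1>0$ and a finite measurable partition of $E_N$, there are $\eta_0>0$ and $B_0$ such that every $\eta_0$-cycle on $[1,S]$ with $\n{\vp(1)-F}_*\le\rho$ satisfies $\sup_t\n{\vp(t)}\le B_0$. If $S=\Lambda$, then also
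\[
\vp(\Lambda)\le M-1\ \text{ on }E_N,\qquad\int_\Gamma\vp_N^-\ge\int_\Gamma F_N-\ve_1\ \text{ for each cell }\Gamma\text{ of the partition}.
\]
\end{proposition}

\begin{proof}
Recall that $\bar\vp(\Lambda)\ge F_N+c$ on $E_N$. Apply Lemma \ref{lem:stab} with $\vp=\bar\vp$, together with Lemma \ref{lem:local}. Arguing by contradiction, we find $\rho$ such that each datum in
\[
\mathcal U=\{0\le\vp_1\le M1_E:\ \n{\vp_1-F}_*\le\rho\}
\]
launches a $0$-cycle on $[1,\Lambda]$ with $\cM(\vp)\le M-2$ and $\vp(\Lambda)\ge F_N$.

If the proposition failed, there would be a counterexample $\vp^i$ for $\eta_0=1/i$ and $B_0=i$. A subsequence of $\vp^i(1)$ converges weakly-$*$ to an element of $\mathcal U$. This contradicts parts (1) and (2) of Lemma \ref{lem:stab}.
\end{proof}

\section{Infinite-time Blow-up}

\subsection{Needles with Prescribed Shadows}\label{sec:shadow}
A \emph{flash} is a triple $(t,e,y)$ with $t\in\R$, $e\in\mathbb S^2$ and $y\in e^\perp$. It stands for the line $y+\R e$ at the instant $t$. Fix a time $\bar t$, and label the trajectory $x(t)=x+(t-\bar t)v$ by $z=(x,v)$. For a set $\cO$ of flashes, let $H(\cO)$ be the set of $z$ such that $x(t)\in y+\R e$ for some $(t,e,y)\in\cO$. A \emph{pattern} is a smooth function $G\ge0$ on the space of flashes. Its \emph{shadow} is
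\[
\mathcal SG(z)=\int_\R\int_{\mathbb S^2}G\big(t,e,P_e^\perp x(t)\big)\,de\,dt,
\]
where $P_e^\perp$ is the orthogonal projection onto $e^\perp$.

\begin{lemma}\label{lem:shadow}
Let $I$ be an open interval, $K\subset\R^6$ a compact set, $\mathbb B\subset\R^6$ a ball, and $\eta>0$. There are an open set $\cO$ of flashes with times in $I$ and a pattern $G\in C_c^\infty(\cO)$ such that
\[
\mathcal SG\ge1/\eta\ \text{ on }K,\qquad|(H(\cO)\cap\mathbb B)\setminus K|<\eta.
\]
\end{lemma}

\begin{proof}
We use Davies' theorem \cite{Davies} with restricted directions, which follows from \cite{Csornyei}; see also \cite[Example 5.3]{CFMMT}. It states that \emph{for any measurable set $P\subset\R^2$ and any open interval of directions, $P$ is contained in a union of lines with these directions that has the same measure as $P$.}

Let $P$ be a compact rectangle in the $(\xi,\zeta)$-plane, contained in a closed disk. Enclose the union of lines in an open set of area less than $|P|+\eta$. Within the disk, each line has a thin strip around it inside this open set. By compactness we obtain:

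\smallskip
$(*)$ For any $b_0>0$, $P$ is covered by finitely many strips $\{\xi+b_i\zeta\in J_i\}$ with $|b_i|<b_0$ whose union meets the disk in area less than $|P|+\eta$.
\smallskip

Call a closed set $K\subset\R^6$ \emph{removable} if for all $\mathbb B$ and $\eta$ there is an open $\cO$, with times in $I$, such that $K\cap\mathbb B\subset H(\cO)$ and $|(H(\cO)\cap\mathbb B)\setminus K|<\eta$. A closed set is removable if, in each ball, it can be covered by finitely many removable sets with arbitrarily small excess measure. A \emph{box} in given linear forms is a set defined by restricting each form to a compact interval.

Suppose that $\xi_1,\dots,\xi_l,\zeta$ are independent linear forms. Suppose that for all small $|b|$ the boxes in $(\xi_1+b\zeta,\xi_2^b,\dots,\xi_l^b)$ are removable, where $\xi_m^b\to\xi_m$ as $b\to0$. Then the boxes in $(\xi_1,\dots,\xi_l,\zeta)$ are removable. Indeed, we enlarge the intervals for $\xi_2,\dots,\xi_l$ slightly and apply $(*)$ to $(\xi_1,\zeta)$ with $b_0$ small.

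For $t\in I$, a box in $(x_1(t)+bx_3(t),x_2(t))$ equals $H(\mathcal C)$ for a compact set $\mathcal C$ of flashes. Small neighborhoods of $\mathcal C$ show that it is removable. By the previous paragraph, boxes in $x(t)$ are removable for all $t\in I$. Since $x_m(t+b)=x_m(t)+bv_m$, three more applications give the boxes in $(x(t),v_1)$, in $(x(t),v_1,v_2)$ and in $(x(t),v)$. So every compact set is removable.

We may assume $K\subset\mathbb B$, so that $K\subset H(\cO)$. Each $z\in K$ then has a bump function in $C_c^\infty(\cO)$ whose shadow is positive near $z$. Let $G$ be a large multiple of a finite sum of these.
\end{proof}

\subsection{Construction of the Initial Data}\label{sec:data}
All cells and slices below have boundaries of measure zero. We make the following choices, in this order.

\textbf{Cells.} Partition $E_N$ into cells and choose $\ve_1$ so that the following holds. If $\vp\ge0$ is supported in $E_N$ and its mass in each cell is within $2\ve_1$ of that of $F_N$, then
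\begin{equation}\label{equ:reset}
\n{S_\Lambda^{-1}\vp-F}_*\le\rho/2.
\end{equation}
Take $\eta_0$ and $B_0$ from Proposition \ref{prop:cycle}, with $B_0\ge\n{M1_E}+\eta_0$. For $1\le j<N$, partition $E_j$ into cells whose diameter is small compared with $\eta_0/B_0$.

\textbf{Slices and patterns.} Let $\eta>0$ be small in terms of all previous choices, and use windows $I_j$ of length $\tau=\eta$. Divide each cell $\Gamma\subset E_j$ into slices $\Gamma_1,\dots,\Gamma_{m(\Gamma)}$ of measure at most $\eta$. With $\bar t=t_j$, we choose patterns $G_{\Gamma,i}$ and $G_j$, with time support in the interior of $I_j$, such that
\begin{equation}\label{equ:shadows}
\mathcal SG_{\Gamma,i}\ge1/\eta\ \text{ on }\Gamma_i,\qquad\mathcal SG_j\ge1/\eta\ \text{ on }\R^6\setminus E_j.
\end{equation}
We also require that, outside an exceptional set of measure $\eta$, a trajectory $z\in\Gamma_i$ avoids a fixed neighborhood of the supports of all these patterns except $G_{\Gamma,i}$.

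Lemma \ref{lem:shadow} provides the $G_{\Gamma,i}$, and a pattern for any bounded part of $\R^6\setminus E_j$. For the unbounded part, choose $R'$ so that the trajectories of $E_j$ stay in $|x|<R'-1$ during $I_j$. Take a pattern $G'(t)G''(|y|)$ with $G'=1$ on the middle half of $I_j$, $G''=0$ on $[0,R']$ and $G''=1$ on $[2R',\infty)$. If $|z|$ is large, its trajectory spends a time at least $\tau/4$ of that middle half in $|x|\ge4R'$. So a multiple of this pattern has shadow at least $1/\eta$ for large $|z|$.

\textbf{Needles.} The $n$-th cycle occupies $[T_n,T_{n+1}]$, where
\[
T_n=\Lambda^n,\qquad\ell_n=T_n^{-\delta},\qquad c_n=T_n^{-1-\delta},\qquad L_n=\ell_n^{1/2}.
\]
Its rescaled variables are $z_n=(x_n,v_n)=(x/\ell_n,v/c_n)$. The rescaled version of a function $f$ is $f^{(n)}(t)=S_{T_n}^{-1}f(T_nt)$, for $1\le t\le\Lambda$. We use cycles $n_0\le n\le n_1$, with $n_0$ large, and later let $n_1\to\infty$.

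To each $n$ and each cell $\Gamma$ we attach a parameter $\vt_{n,\Gamma}\in[0,m(\Gamma)]$, which switches on the slices one after another. Let
\[
\iota_i(s)=\min\{1,(s-i+1)_+\},\qquad G^n=\sum_jG_j+\sum_{\Gamma,i}\iota_i(\vt_{n,\Gamma})G_{\Gamma,i}.
\]
Fix a nonzero $\psi_1\in C_c^\infty(1,2)$ and $\psi_2\in C_c^\infty(\R)$, both nonnegative, with $\psi_2=1$ on $[-2,2]$. Writing $e=v/|v|$, define
\begin{equation}\label{equ:needle}
g_n(t,x,v)=\frac{\psi_1(|v|)}{T_n}\,\psi_2\Big(\frac{|P_e^\perp x|}{L_n}\Big)\,G^n\Big(\frac{t-x\cdot v/|v|^2}{T_n},\,e,\,\frac{P_e^\perp x}{\ell_n}\Big).
\end{equation}
Then $\Tr g_n=0$ and $g_n\lesssim T_n^{-1}$. On the support of $g_n$,
\begin{equation}\label{equ:support}
1\le|v|\le2,\qquad|x\times v|\lesssim L_n,\qquad|x-tv|\sim T_n.
\end{equation}
Put $g=\sum_{n=n_0}^{n_1}g_n$. For $|x|\le1$ and $t\in[T_n,T_{n+1}]$ we have $g=g_n$, and this vanishes unless $t/T_n$ lies in a window.

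It is convenient to start at time $T_{n_0}$. Let $\vp_1\in C_c^\infty$ be a mollification of $F$ with $\vp_1\le M1_E$ and $\n{\vp_1-F}_*\le\rho$. Let $f=f^\vt$ be the local solution with
\begin{equation}\label{equ:datum}
f(T_{n_0})=S_{T_{n_0}}\vp_1+g(T_{n_0})\in C_c^\infty(\R^6).
\end{equation}

\textbf{Tuning.} For a cell $\Gamma\subset E_j$, let $f^-=U(\tau)f^{(n)}(t_j-\tau)$. Define the kept mass and the target mass by
\[
\mathsf k_{n,\Gamma}=\sum_i\big(1-\iota_i(\vt_{n,\Gamma})\big)\int_{\Gamma_i}f^-,\qquad
\mathsf t_{n,\Gamma}=\begin{cases}\int_\Gamma\chi_jf^-,&j<N,\\[2pt]\min\{\int_\Gamma f^-,\int_\Gamma F_N\},&j=N.\end{cases}
\]
The window $T_nI_j$ is \emph{tuned} if $\mathsf k_{n,\Gamma}=\mathsf t_{n,\Gamma}$ for all its cells.

\subsection{Bounds on the Interaction Terms}
Choose a small $0<\alpha<\min\{1,\beta\}$, depending on $\beta$ and $\ga$. Then choose $0<\ve<1$ with
\begin{equation}\label{equ:eps}
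4\ve<\alpha\delta,\qquad\ve<\beta-\beta',\qquad\beta+\ve<2+\min\{\ga,0\}.
\end{equation}
The scattered particles will be controlled by
\[
D=d(v)\lra{x-tv}^{-1-\ve},\qquad d(v)=|v|^{-\beta}\lra v^{\beta-5}.
\]
This function is constant along trajectories, and $g_n\lesssim T_n^\ve D$ by \eqref{equ:support}. For the core we use
\[
\Psi_n=S_{T_n}\Psi,\qquad Z_n=\{|z_n|\le1/L_n\},\qquad k_n=T_n^{-1}\lra{x_n}^{-2}\lra{z_n}^\ga.
\]
Time integrals below are taken along trajectories. By Lemma \ref{lem:Psi},
\begin{equation}\label{equ:kn}
\int_Ik_n\,dt\lesssim\min\{|I|/T_n,\lra{z_n}^{-1}\}^\kappa\qquad\text{for intervals }I\subset[T_n,T_{n+1}].
\end{equation}

\begin{lemma}\label{lem:inter}
The following bounds are uniform in $n,n_0,n_1$ and $\vt$. The constants depend on $\eta$ only in the bounds that involve needles. First,
\begin{align}
\int_\R Q^+(D,D)\,dt&\lesssim D,&\int_\R Q^+(g_n,D)\,dt&\lesssim T_n^\ve L_n^\alpha D,\label{equ:i1}\\
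\int_\R\nu(D)\,dt&\lesssim1,&\int_\R\nu(g_n)\,dt&\lesssim T_n^\ve L_n^\alpha\qquad(1\le|v|\le2).\label{equ:i2}
\end{align}
Second, during the $n$-th cycle,
\begin{gather}
\Psi_n1_{Z_n^c}\lesssim\ell_nD,\qquad\nu(\Psi_n)\lesssim k_n,\qquad Q^+(\Psi_n1_{Z_n},D)\lesssim k_nD,\label{equ:i3}\\
\int_{T_n}^{T_{n+1}}Q^+(\Psi_n1_{Z_n},g)\,dt\lesssim T_n^\ve c_n^{\beta-\beta'}D,\label{equ:i4}\\
D^{(n)}\le T_n^{\beta-2-\ga}|v|^{-\beta},\qquad T_n\,\nu(D)\lesssim T_n^{-\ve}\ \text{ for }|x|,|v|\le1.\label{equ:i5}
\end{gather}
\end{lemma}

\begin{proof}
Consider the trajectory $x=X+tv$. In the notation of Appendix \ref{app:bil}, the two colliding particles have velocities $v+y$ and $v+y'$. Their spatial weights are $\lra{X-ty}^{-1-\ve}$ and $\lra{X-ty'}^{-1-\ve}$. By Lemma \ref{lem:BT} and \eqref{equ:dd},
\[
\int_\R Q^+(D,D)\,dt\lesssim\lra X^{-1-\ve}\mathcal G_{\ga-1}(d,d)\lesssim D.
\]

By \eqref{equ:support}, the set of $t$ with $g_n(t,X+tv,u)\ne0$ has measure $O(L_n/|v\times u|)$. We take a geometric mean of the two bounds in Lemma \ref{lem:BT}. With $e=v/|v|$ and $p(u)=|e\times u|^{-\alpha}1_{\{1\le|u|\le2\}}$, this gives
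\[
\int_\R Q^+(g_n,D)\,dt\lesssim T_n^\ve L_n^\alpha\lra X^{-1-\ve}|v|^{-\alpha}\,\mathcal G_{\ga-1+\alpha}(p,d).
\]
The partner $u'$ of a needle particle has $\lra{u'}\gtrsim\lra v$. For small $\alpha$, Lemma \ref{lem:carl} and H\"older's inequality give
\[
\mathcal G_{\ga-1+\alpha}(p,d)\lesssim\lra v^{\beta-5}\,p*|\cdot|^{\ga-1+\alpha-\beta}\lesssim\lra v^{\ga-6+\alpha}.
\]
This proves \eqref{equ:i1}. In the same way, the integrals in \eqref{equ:i2} are bounded by multiples of $d*|\cdot|^{\ga-1}$ and $T_n^\ve L_n^\alpha\,p*|\cdot|^{\ga-1+\alpha}$.

During the $n$-th cycle $D\gtrsim\lra{z_n}^{-7}$. So the first bound in \eqref{equ:i3} follows from the choice of $k$. The second follows from Lemma \ref{lem:Psi} by scaling. In $Z_n$ both $v$ and $x-tv$ are bounded. So the partner $u'$ of a particle in $Z_n$ has $\lra{u'}\gtrsim\lra v$ and $\lra{x-tu'}\gtrsim\lra X$. By Lemma \ref{lem:carl} and \eqref{equ:conv},
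\[
Q^+(\Psi_n1_{Z_n},D)\lesssim\lra v^{\beta-5}\lra X^{-1-\ve}\,k_n\,(c_n\lra{z_n})^{-\beta}\le k_nD.
\]
The same estimate with $\beta'$ in place of $\beta$ applies to $T_n^{-\ve}g_n$. It gives
\[
Q^+(\Psi_n1_{Z_n},g)\lesssim T_n^\ve(c_n\lra{z_n})^{\beta-\beta'}k_nD.
\]
Since $\beta-\beta'\le\kappa$, \eqref{equ:i4} follows from \eqref{equ:kn}.

The first bound in \eqref{equ:i5} follows from $D\le|v|^{-\beta}$. For the second, use $\lra{x-tu}\gtrsim t|u|$ and the last condition in \eqref{equ:eps}.
\end{proof}

\subsection{Bounds on the Tuned Solution}\label{sec:tuned}
We split $f=\tilde g+\vp+h$ into the surviving needles, the core and the scattered part:
\begin{equation}\label{equ:split}
\left\{\begin{aligned}
(\Tr+\nu(f))\tilde g&=0,\\
(\Tr+\nu(f))\vp&=Q^+(\vp,\vp),\\
(\Tr+\nu(f))h&=2Q^+(\vp,\tilde g+h)+Q^+(\tilde g+h,\tilde g+h).
\end{aligned}\right.
\end{equation}
Initially $\tilde g=g$ and $h=0$. At the end of the $n$-th cycle we relabel some particles. We move $\vp1_{Z_n^c}$ from $\vp$ to $h$, and $h1_{\{z_n\in E_N\}}$ from $h$ to $\vp$. The function $f-\tilde g$ is a supersolution of the second equation. Monotone iteration therefore gives $0\le\vp\le f-\tilde g$, and all three parts are nonnegative.

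\begin{proposition}\label{prop:boot}
There are $C_*$, $\eta$, $\vk>0$ and $n_0$, independent of $n_1$ and $\vt$, with the following property. Suppose that $f$ exists up to a time $T\le T_{n_1+1}$, and that all windows which begin before $T$ are tuned. Then
\begin{equation}\label{equ:boot}
\vp\le B_0\Psi_n,\qquad h\le C_*\vk D\qquad\text{for }T_n\le t\le\min\{T_{n+1},T\}.
\end{equation}
Moreover $\n{\vp^{(n)}(1)-F}_*\le\rho$ whenever $T_{n_0}\le T_n\le T$.
\end{proposition}

\begin{proof}
The constant $C_*$ comes from Step 1 and does not depend on $\eta$ or $\vk$. We write $o(1)$ for a quantity that can be made arbitrarily small by taking first $\eta$ small and then $n_0$ large. We write $\epsilon_n$ for a quantity bounded by $CT_n^{-c}$, with $C,c>0$ independent of $n$ and $n_0$.

Let $\bar g=g+3C_*\vk D$ and
\[
\cR(t)=\int_{T_{n_0}}^tU(t-s)Q^+(\bar g,\bar g)(s)\,ds.
\]
We have $\sum_{m\le n}g_m\lesssim T_n^\ve D$, and $\sum_nT_n^{2\ve}L_n^\alpha$ converges by \eqref{equ:eps}. So \eqref{equ:i1} gives $\cR\le\frac14\vk D$, if $\vk$ is small and then $n_0$ is large.

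We prove by induction that at time $T_n$, after relabeling,
\begin{equation}\label{equ:ind}
\vp^{(n)}(1)\le M1_E+\eta_0\Psi,\qquad\n{\vp^{(n)}(1)-F}_*\le\rho,\qquad h\le\cR+\vk_nD.
\end{equation}
Here $\vk_{n_0}=\vk/2$ and $\vk_{n+1}=\vk_n+\epsilon_n$, so $\vk_n\le3\vk/4$. This holds for $n=n_0$. Assume it for $n$, and assume \eqref{equ:boot} for the earlier cycles. By the Duhamel estimates, the weighted norms in \eqref{equ:boot} cannot jump upward. So in proving \eqref{equ:boot} we may assume it with twice the constants.

\textbf{Step 1. The scattered part.}
By \eqref{equ:i3}, $\tilde g+h+\vp1_{Z_n^c}\le\bar g$. Hence
\begin{equation}\label{equ:h}
(\Tr+\nu(f))h\le Q^+(\bar g,\bar g)+4B_0Q^+(\Psi_n1_{Z_n},g+h).
\end{equation}
With $y(t)=\n{h(t)/D}_{L^\infty}$, \eqref{equ:i3} and \eqref{equ:i4} give
\begin{equation}\label{equ:h2}
h(t)\le\cR(t)+\Big(\vk_n+\epsilon_n+CB_0\int_{T_n}^tk_n\,y\,ds\Big)D.
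\end{equation}
By \eqref{equ:kn}, the cycle splits into a bounded number of intervals on each of which $CB_0\int k_n\le\frac12$. It follows that $y\le C_*\vk$, with $C_*$ determined by that number.

\textbf{Step 2. The needles.}
On a trajectory with $1\le|v|\le2$, \eqref{equ:i2}, \eqref{equ:i3} and \eqref{equ:kn} give
\[
\int\nu(f)\,dt\le CC_*\vk+C\sum_{m\ge n_0}\big(T_m^\ve L_m^\alpha+B_0c_m^\kappa\big)\le\log2.
\]
Thus $g/2\le\tilde g\le g$.

\textbf{Step 3. The windows.}
In this step we use the rescaled variables of the $n$-th cycle and omit the superscript $(n)$. The core solves $\Tr\vp=Q(\vp,\vp)-a\vp$ with $a=\nu(\tilde g+h)$. By \eqref{equ:i5}, $\nu(h)=o(1)$ on bounded sets, and $h=o(1)$ for velocities occurring in the $E_j$. Outside the windows no needles are present at bounded $x$. So condition (b) holds with $\eta_0$.

For $|z|\le2/L_n$, Step 2 and \eqref{equ:needle} show that $\nu(\tilde g)$ is comparable to
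\[
\int\psi_1(|u|)\,G^n\Big(t-\frac{\ell_n\,x\cdot u}{T_n|u|^2},\frac u{|u|},P^\perp_{u/|u|}x\Big)du,
\]
with constants independent of $\eta$. The time delay here is $O(L_n/T_n)$, and $G^n$ is uniformly Lipschitz in time. Let $m_j(z)=\exp(-\int_{I_j}a\,dt)$, along the trajectory that ends at $z$ at time $t_j$. By the choice of the patterns:
\begin{itemize}
\item $m_j=o(1)$ on $Z_n\setminus E_j$ and on the slices with $\iota_i=1$;
\item $m_j=1-o(1)$ on the slices with $\iota_i=0$, outside a set of measure $\eta$.
\end{itemize}
Each cell has at most one other slice, and its measure is at most $\eta$. By Lemma \ref{lem:Psi},
\[
\vp(t_j)=m_j\vp_j^-+O(B_0^2\tau^\kappa)\Psi.
\]
On $E_j$ we have $f^-=\vp_j^-+o(1)$. Since the window is tuned, we conclude that
\begin{equation}\label{equ:cut}
\vp(t_j)\le o(1)\Psi\ \text{ on }Z_n\setminus E_j,\qquad\int_\Gamma\vp(t_j)=\mathsf t_{n,\Gamma}+o(1).
\end{equation}
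Outside $Z_n$ we have $\vp\le2B_0\Psi$, which is $o(1)$ in $L^1\cap L^\infty$. As the cells are small, \eqref{equ:cut} gives condition (c) with $\eta_0$. So $\vp$ is an $\eta_0$-cycle, and Proposition \ref{prop:cycle} gives $\n\vp\le B_0$. This proves \eqref{equ:boot}.

\textbf{Step 4. The end of the cycle.}
By Proposition \ref{prop:cycle} and \eqref{equ:cut} with $j=N$, the relabeled and rescaled core has three properties. It is at most $M$ on $E_N$. It is $o(1)\Psi$ elsewhere. Its cell masses are within $2\ve_1$ of those of $F_N$. Applying $S_\Lambda^{-1}$ and \eqref{equ:reset}, we get the first two bounds in \eqref{equ:ind} for $n+1$.

For the third bound there are three regions. Where $z_n\in E_N$, the new $h$ vanishes. Outside $Z_n$, \eqref{equ:h2}, \eqref{equ:kn} and \eqref{equ:i3} give $h+\vp\le\cR+(\vk_n+\epsilon_n)D$. In the rest of $Z_n$ we integrate \eqref{equ:h} over the last window only, and use the damping:
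\[
h(T_{n+1})\le\cR+\big(m_NC_*\vk+CB_0\tau^\kappa C_*\vk+\epsilon_n\big)D\le\cR+\tfrac12\vk D.
\]
This completes the induction.
\end{proof}

Under the assumptions of Proposition \ref{prop:boot}, $f\le g+C(T)D$. Fix $\sigma_0\in(\max\{\ga,0\},1)$. By \eqref{equ:support} and Lemma \ref{lem:local}(2), in the norms of Appendix \ref{app:local},
\begin{equation}\label{equ:apriori}
\sup_{t\le T}\n{f(t)}_{5,\sigma_0}\le B_1(T),\qquad\sup_{t\le T}\n{f(t)}_{5,1+\ve}\le B_2(n_1).
\end{equation}
Neither constant depends on $\vt$, and $B_1$ does not depend on $n_1$.

\subsection{Proof of the Main Theorem}\label{sec:proof}
Late needles are present in the datum, so they have a small effect on early cycles. We therefore tune all windows at once.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
\textbf{Step 1. Finitely many cycles.}
Fix $n_1$, and let $\Theta$ be the cube of parameters $\vt$. For a window $J=T_nI_j$, let $\Theta_J$ be the set of $\vt$ such that $f^\vt$ exists up to the start of $J$ with $\n{f^\vt(t)}_{5,1+\ve}\le B_2(n_1)$. By Lemma \ref{lem:local}, $\Theta_J$ is closed. For each cell $\Gamma$ of $J$, the function $\mathsf k_{n,\Gamma}-\mathsf t_{n,\Gamma}$ is continuous on $\Theta_J$. Extend it to a continuous function $\Delta_{n,\Gamma}$ on $\Theta$.

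Let $\Pi$ be the nearest point projection onto $\Theta$. By Brouwer's theorem, the map $\vt\mapsto\Pi(\vt+\Delta(\vt))$ has a fixed point $\vt$. On $\Theta_J$ we have $\Delta_{n,\Gamma}\ge0$ if $\vt_{n,\Gamma}=0$, and $\Delta_{n,\Gamma}\le0$ if $\vt_{n,\Gamma}=m(\Gamma)$. So if the fixed point belongs to $\Theta_J$, then $J$ is tuned. On the other hand, if all windows before $J$ are tuned, then \eqref{equ:apriori} and Lemma \ref{lem:local} give $\vt\in\Theta_J$. By induction all windows are tuned, and $f^\vt$ exists up to $T_{n_1+1}$.

\textbf{Step 2. The limit $n_1\to\infty$.}
Along a subsequence, each $\vt_{n,\Gamma}$ converges. Since $\n{g_n}_{5,\sigma_0}\lesssim T_n^{\sigma_0-1}$, the data \eqref{equ:datum} converge in this norm. By the first bound in \eqref{equ:apriori} and Lemma \ref{lem:local}, the solutions converge on bounded time intervals to a solution $f$ on $[T_{n_0},\infty)$. Its datum $f_0$ is \eqref{equ:datum} with $n_1=\infty$. Translating the initial time to $0$ costs at most a factor $\lra v^{\sigma_0}$ in the weight, so it yields a global solution.

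\textbf{Step 3. The datum.}
By \eqref{equ:support}, the sum $\sum_ng_n(T_{n_0})$ is locally finite and is bounded by $C\lra x^{-1}1_{\{|v|\le2\}}$. The support of $g_n$ has measure $O(T_nL_n^2)$, and $g_n\lesssim T_n^{-1}$. So the mass, energy and entropy are finite.

For large $|y|$ the pattern $G^n$ depends only on time. So for fixed $v$, the function $T_ng_n$ is a sum of two smooth bumps in $x$. Both have length about $T_n$, and their widths are about $L_n$ and $\ell_n$. Therefore
\[
\n{g_n}_{L_v^{2,r}H_x^s}\lesssim T_n^{-1/2}\big(1+\ell_n^{1-s}\big).
\]
This is summable if $\delta(s-1)<\frac12$, which proves \eqref{equ:data}. For $\ga\le0$, Lemma \ref{lem:local}(3) gives $f\in C([0,\infty);L_v^{2,r}H_x^s)$.

\textbf{Step 4. Growth.}
Return to finite $n_1$. The mass of the core does not increase within a cycle. Relabeling adds only $o(1)$ in rescaled variables, and $\int\vp^{(n+1)}(1)\ge\frac12\int F$. Hence $\int\vp^{(n)}(t)\,dz\ge m_0>0$ for all $t\in[1,\Lambda]$, uniformly in $n$ and $n_1$.

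Let $\xi\in C_c^\infty(\R^6)$ equal $1$ near the origin, and let $R$ be large. For large $n$, the rescaled needles vanish on the support of $\xi(\cdot/R)$. By \eqref{equ:i5}, $h^{(n)}\to0$ in $L^1_{\rm loc}$. Since $\vp^{(n)}\le B_0\Psi$, we obtain
\[
\int f^{(n)}(t,z)\,\xi(z/R)\,dz\ge m_0/2\qquad\text{for }1\le t\le\Lambda\text{ and all large }n.
\]
This inequality survives the limit $n_1\to\infty$. We may take $\xi=\xi_1(x)\xi_2(v)$, where the moments of $\xi_1$ vanish up to order $s$, so that $\xi_1\in\dot H^{-s}$. By duality, the norms of $f^{(n)}(t)$ in $L_v^qL_x^p$, $L_x^\infty L_v^1$ and $L_v^2\dot H_x^s$ are bounded below. The dilation $S_{T_n}$ multiplies these norms by
\[
T_n^\mu c_n^{3/q}\ell_n^{3/p},\qquad T_n^\mu c_n^3,\qquad T_n^\mu c_n^{3/2}\ell_n^{3/2-s},
\]
respectively. These are the stated powers of $T_n$, and time is comparable to $T_n$ during the $n$-th cycle.
\end{proof}

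\appendix
\section{Bilinear Estimates}\label{app:bil}

Write $v^*=v+y$ and $u^*=v+y'$, so that $y\perp y'$. Carleman's change of variables gives
\begin{equation}\label{equ:carleman}
Q^+(f,g)(v)=\iint\delta_0(y\cdot y')\,\tilde B(|y|,|y'|)\,f(v+y)g(v+y')\,dy\,dy',
\end{equation}
where $\delta_0$ is the Dirac mass. By \eqref{equ:kernel}, $0\le\tilde B\lesssim|y+y'|^{\ga-1}$. Let $\mathcal G_{\ga_1}(f,g)$ be the same integral with $\tilde B$ replaced by $|y+y'|^{\ga_1-1}$. Then $Q^+\lesssim\mathcal G_\ga$ on nonnegative functions. We often use that $|v|^2\le|v+y|^2+|v+y'|^2$.

\begin{lemma}\label{lem:carl}
If $\ga_1<1$, $\max\{0,1+\ga_1\}<b<2$ and $f\ge0$, then
\[
\mathcal G_{\ga_1}(f,|\cdot|^{-b})\lesssim f*|\cdot|^{\ga_1-b}.
\]
\end{lemma}

\begin{proof}
By rearrangement in the plane $y^\perp$,
\[
\frac1{|y|}\int_{y^\perp}\frac{(|y|^2+|y'|^2)^{\frac{\ga_1-1}2}}{|v+y'|^b}\,dy'\le\frac1{|y|}\int_{y^\perp}\frac{(|y|^2+|y'|^2)^{\frac{\ga_1-1}2}}{|y'|^b}\,dy'=C|y|^{\ga_1-b}.\qedhere
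\]
\end{proof}

At the larger of the two velocities, say $u$, we have $d(u)\lesssim\lra v^{\beta-5}|u|^{-\beta}$. Hence $\mathcal G_{\ga_1}(d,d)\lesssim\lra v^{\beta-5}\,d*|\cdot|^{\ga_1-\beta}$ for $\ga-1\le\ga_1\le\ga$. By \eqref{equ:beta} this gives
\begin{equation}\label{equ:dd}
\mathcal G_{\ga-1}(d,d)\lesssim d,\qquad\mathcal G_\ga(d,d)\lesssim1,\qquad\mathcal G_{\ga_1}(d,d)\lesssim|v|^{\ga_1-5}\ \text{ for }|v|\ge1.
\end{equation}
In the same way,
\begin{equation}\label{equ:mm}
\mathcal G_{\ga_1}(\lra\cdot^{-m},\lra\cdot^{-m})\lesssim\lra v^{\ga_1-m}\qquad\text{for }m\ge4.
\end{equation}

\begin{lemma}\label{lem:Psi}
We have $Q^+(\Psi,\Psi)+\Psi\nu(\Psi)\lesssim\lra x^{-2}\lra z^\ga\Psi$. For intervals $I$ in a fixed bounded set,
\[
\int_I\lra{x+tv}^{-2}\lra z^\ga\,dt\lesssim\min\{|I|,\lra z^{-1}\}^\kappa.
\]
\end{lemma}

\begin{proof}
Rescaling $v$ by $\lra x$ gives
\begin{equation}\label{equ:conv}
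\Psi*_v|\cdot|^b\lesssim\lra x^{3-k}\lra z^b\qquad\text{for }-3<b\le1.
\end{equation}
At the larger velocity $u$ we have $\Psi(x,u)\lesssim\lra z^{\beta-k}|u|^{-\beta}$. The first claim follows from Lemma \ref{lem:carl} and \eqref{equ:conv}. For the second, $\int_I\lra{x+tv}^{-2}dt\lesssim\min\{|I|,\lra z^{-1}\}$, as one sees by separating $|v|\gtrsim|x|$ from $|v|\ll|x|$.
\end{proof}

The next lemma is a form of the compactness of the gain term discovered by Lions \cite{Lions}.

\begin{lemma}\label{lem:weak}
Let $|f_i|,|g_i|\le C\lra v^{-5}$ on $\R^3$, with $f_i\rightharpoonup f$ and $g_i\rightharpoonup g$. Then $Q^+(f_i,g_i)\to Q^+(f,g)$ and $\lra v^{-1}\nu(f_i)\to\lra v^{-1}\nu(f)$ uniformly, and the limits are continuous. In particular, under these bounds, $\sup_v|Q^+(f_i,g_i)|\to0$ whenever $\n{f_i}_{L^1}\to0$.
\end{lemma}

\begin{proof}
All these functions are uniformly small for large $|v|$. So it suffices to prove convergence along any sequence $v_i\to v$. After translation we may take $v_i=v=0$. The claim for $\nu$ is then clear.

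For $Q^+$, the bound \eqref{equ:mm} lets us restrict $r=|y|$ and $r'=|y'|$ to a compact subset of $(0,\infty)$, up to a uniformly small error. In polar coordinates the kernel of \eqref{equ:carleman} is $rr'\tilde B(r,r')\,\delta_0(e\cdot e')$. This is the tensor product of a Hilbert--Schmidt kernel and the Funk transform. The latter is compact on $L^2(\mathbb S^2)$, since its eigenvalues $2\pi P_l(0)$ tend to zero. The bilinear form of a compact operator is weakly sequentially continuous.
\end{proof}

The use of orthogonality in the following lemma goes back to \cite{IS,BT}.

\begin{lemma}\label{lem:BT}
Let $y\perp y'$, $\sigma\ge0$ and $\varpi(t)=\lra{X-ty}^{-\sigma}\lra{X-ty'}^{-\sigma}$. Then $\varpi\le\lra X^{-\sigma}$. If $\sigma>1$, then also
\[
\int_\R\varpi\,dt\lesssim\lra X^{-\sigma}|y+y'|^{-1}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $|X-ty|^2+|X-ty'|^2=|X|^2+|X-t(y+y')|^2$. For the second we may assume $|y|\ge|y'|>0$ and $|X|\ge1$. The times with $|X-ty'|\ge|X|/4$ contribute $O(\lra X^{-\sigma}/|y|)$. At the other times $|ty'|\ge3|X|/4$, and so
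\[
|X-ty|\ge|t||y-y'|-|X|/4\ge|X||y|/(2|y'|).
\]
They contribute $O\big((|X||y|/|y'|)^{-\sigma}/|y'|\big)=O(\lra X^{-\sigma}/|y|)$.
\end{proof}

\section{Local Theory}\label{app:local}

Let $\ga_+=\max\{\ga,0\}$ and $\n{f(t)}_{m,\sigma}=\n{\lra v^m\lra{x-tv}^\sigma f(t)}_{L^\infty}$.

\begin{lemma}\label{lem:local}
Let $m\ge4$ and $\sigma>\ga_+$.
\begin{enumerate}
\item The Boltzmann equation is locally well-posed in each of the norms $\n\cdot$ and $\n\cdot_{m,\sigma}$. Solutions are unique, preserve nonnegativity, depend locally Lipschitz continuously on the data, and continue as long as the norm stays bounded.
\item If a solution satisfies $0\le f\le A\,d(v)\lra{x-tv}^{-\sigma}$ on $[T',T]$, then
\[
\n{f(t)}_{5,\sigma}\le\n{f(T')}_{5,\sigma}+C(T-T')A^2,
\]
where $C(T-T')$ denotes a constant depending on the length of the interval.
\item Let $\ga\le0$ and $s\ge0$. If the datum of a global solution lies in $L_v^2H_x^s$ and has compact velocity support, then $f\in C([0,\infty);L_v^{2,r}H_x^s)$ for all $r$.
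\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:BT}, and by H\"older's inequality if $\ga>0$,
\[
\int_I\varpi\,dt\lesssim|I|^\kappa|y+y'|^{-\ga_+}\lra X^{-\sigma},\qquad\int_I\lra{X-ty}^{-\sigma}dt\lesssim|I|^\kappa|y|^{-\ga_+}.
\]
Together with \eqref{equ:mm} for $\ga_1=\ga-\ga_+$, this bounds the Duhamel integrals of the gain and loss terms in $\n\cdot_{m,\sigma}$, with a factor $|I|^\kappa$. Lemma \ref{lem:Psi} does the same for $\n\cdot$. So (1) follows by contraction. For nonnegativity, use the iteration $(\Tr+\nu(f^i))f^{i+1}=Q^+(f^i,f^i)$.

For (2), use the same estimate and the last bound in \eqref{equ:dd} when $|v|\ge1$. When $|v|\le1$, use $\varpi\le\lra X^{-\sigma}$ and $\mathcal G_\ga(d,d)\lesssim1$.

For (3), we put the weight on the faster particle and get
\[
\n{\lra v^mQ^+(f,f)}_{L^\infty}\lesssim\n{\lra v^mf}_{L^\infty}\n{\lra v^4f}_{L^\infty}.
\]
So $A_0(v)=\n{f(\cdot,v)}_{L_x^\infty}$ decays faster than any power, locally uniformly in time. Let $A_s(v)=\n{f(\cdot,v)}_{H^s_x}$. The fractional Leibniz rule gives
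\[
\n{Q(f,f)(\cdot,v)}_{H_x^s}\lesssim Q^+(A_s,A_0)+A_s\nu(A_0)+A_0\nu(A_s).
\]
The right side is linear in $A_s$. For $r\ge4$ it is bounded on $\lra v^{-r}L^\infty$, by \eqref{equ:mm}. It is bounded on $\lra v^{-r}L^1$, by $\lra v\le\lra{v^*}\lra{u^*}$ and the collisional change of variables. By interpolation it is bounded on $L_v^{2,r}$. This estimate is linear in the $L_v^{2,r}H_x^s$ norm, so the regularity persists by the usual iteration and Gronwall's inequality.
\end{proof}

\end{document}
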